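\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\wh}{\widehat}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}
\title[Conformally-K\"ahler Ricci solitons]{A short proof of the partial
classification of conformally-K\"ahler Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Maschler's partial classification of K\"ahler metrics
conformal to gradient Ricci solitons whose potential is functionally dependent
on the conformal factor. The proof compares two scalar identities, both linear
in the squared length of a Killing field, and treats all dimensions $n\geq4$ at
once. The exceptional steady solitons in the classification are seen to be
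incomplete. The same method gives short proofs of the two companion theorems
on quasi-solitons.
\end{abstract}

\maketitle

\section{Introduction}

Among the self-similar solutions of the Ricci flow \cite{ham} are the gradient
Ricci solitons, that is, the metrics $\wh g$ for which
\begin{equation}\label{sol}
\wh\Ric+\wh\nabla df=\lambda\wh g
\end{equation}
holds with a function $f$, the potential, and a constant $\lambda$. The soliton
is steady when $\lambda=0$. Our subject is the case where $\wh g=g/\tau^2$ for
a K\"ahler metric $g$, under the condition
\[
df\wedge d\tau=0.
\]

For Einstein metrics in dimensions above four, this problem was solved locally
by Derdzinski and Maschler \cite{DM}. They introduced for that purpose the
metrics with a special K\"ahler-Ricci potential, or SKR metrics. Solitons for
which $\tau$ is a Killing potential were studied in \cite{M08}, and the general
case in \cite[Theorem 6.2]{M17}. That theorem says, roughly, that $g$ is a
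K\"ahler-Ricci soliton or an SKR metric, unless the dimension is four and
$\wh g$ is Einstein or steady. More recently, Ribeiro and Tran \cite{RT} derived
the condition $df\wedge d\tau=0$ for four-dimensional solitons with transnormal
potential and nonzero Weyl tensor. It is used in the classifications of
\cite{RT,DRT}.

The proof in \cite{M17} first converts \eqref{sol} into a Ricci-Hessian equation
$\Ric+\alpha\nabla d\sigma=\gamma g$. It then takes the trace, the divergence and
a contraction of this equation, and combines the results to settle dimensions
above four by a criterion from \cite{DM}. In dimension four it integrates
differential equations for $\alpha$, substitutes the outcome in two expressions
for $d\gamma$, and compares them. Derdzinski and Piccione \cite{DP} later
organized the trace, divergence and contraction identities for general
Ricci-Hessian equations, and determined the functions $\alpha$ which can occur
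outside the SKR case.

Our main result is a new proof of this classification, stated here as
Theorem~\ref{main}. Of the three identities only the contraction is needed. We
pair it with Hamilton's scalar identity for $f$, and obtain two equations of the
form $AQ+B=0$, where $Q=|\nabla\sigma|^2$ and $A$, $B$ are functions of $\sigma$.
If $Q$ is a function of $\sigma$, the metric is SKR. If it is not, all four
coefficients vanish. The two $A$'s then give $n=4$, and the two $B$'s, which
differ in a single sign, show that $\wh g$ is Einstein or steady. The dimensions
are not treated separately, and no differential equation for $\alpha$ is solved.
Theorems \ref{q1} and \ref{q2} reprove the other two main results of \cite{M17}.
The second no longer requires irreducibility or a computer calculation.

Several ingredients are due to others. The form \eqref{cs} of the soliton
equation and the change of variable in Lemma~\ref{change} come from
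\cite[\S3 and \S6]{M17}, where Derdzinski's contribution to the latter section is
acknowledged. The function $F$ of Proposition~\ref{RH}, and the idea of reading
an identity as a linear equation with coefficients depending on $\sigma$, appear
in \cite[\S2]{DP}. The second part of Proposition~\ref{RH} is essentially
\cite[Corollary 9.2]{DM}. All of these are proved below, so that no result of
\cite{DM,DP,M08,M17} is assumed.

Standard facts are collected in \S\ref{prel}, and \S\ref{eqn} expresses the
soliton equation in terms of $g$. Ricci-Hessian equations and SKR metrics are
discussed in \S\ref{skr}. The classification is proved in \S\ref{dep}, and
\S\ref{qua} deals with quasi-solitons.

\section{Preliminaries}\label{prel}

Throughout, $M$ is a connected manifold of dimension $n\geq4$, all data are
smooth, and $\wh g=g/\tau^2$ with $\tau>0$. We put $\mu=\log\tau$ and
$\xi\odot\eta=(\xi\otimes\eta+\eta\otimes\xi)/2$. The conformal change formulas
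\cite[1.159]{Besse} are
\begin{align*}
\wh\Ric&=\Ric+(n-2)(\nabla d\mu+d\mu\otimes d\mu)
 +[\Delta\mu-(n-2)|\nabla\mu|^2]\,g,\\
\wh\nabla dh&=\nabla dh+2\,d\mu\odot dh-g(\nabla\mu,\nabla h)\,g,
\end{align*}
for any function $h$. Setting $\theta=h+(n-2)\mu$ and
$Lu=\Delta u-g(\nabla\theta,\nabla u)$, we obtain from their sum, and from the
trace of the second,
\begin{equation}\label{conf}
\begin{aligned}
\wh\Ric+\wh\nabla dh&=\Ric+\nabla d\theta+d\mu\odot d(\theta+h)+(L\mu)\,g,\\
\wh\Delta h-\wh g(\wh\nabla h,\wh\nabla h)&=\tau^2Lh.
\end{aligned}
\end{equation}

Now let $g$ be K\"ahler, with complex structure $J$. The tensors $g$ and $\Ric$
are $J$-invariant, and the forms $\omega=g(J\cdot,\cdot)$ and
$\rho=\Ric(J\cdot,\cdot)$ are closed. We use two facts from linear algebra. A
symmetric tensor of rank one is never $J$-invariant. Exterior multiplication by
$\omega$ is injective on $1$-forms, and also on $2$-forms if $n>4$.

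A function $\sigma$ is a \emph{Killing potential} if $J\nabla\sigma$ is a Killing
field or, equivalently, if $\nabla d\sigma$ is $J$-invariant. For such a function
we write
\[
v=\nabla\sigma,\qquad Q=g(v,v),\qquad \xi=g(Jv,\cdot),\qquad
\Omega=\nabla d\sigma(J\cdot,\cdot).
\]
Then $d\xi=2\Omega$, so $\Omega$ is closed, and one has the classical identities
\begin{equation}\label{boch}
2\nabla d\sigma(v,\cdot)=dQ,\qquad 2\,\Ric(v,\cdot)=-d\Delta\sigma.
\end{equation}
The first holds for every function. For the second, summing
$d\Omega(\cdot,e_i,Je_i)=0$ over an orthonormal basis gives
$2\operatorname{div}\nabla d\sigma=d\Delta\sigma$, while Bochner's formula reads
$\operatorname{div}\nabla d\sigma=d\Delta\sigma+\Ric(v,\cdot)$.

Where $d\sigma\neq0$, we call $u$ a \emph{function of $\sigma$} if
$du\wedge d\sigma=0$, and define $u'$ by $du=u'd\sigma$. Locally $u$ is then a
composite with $\sigma$, so $u'$ is again a function of $\sigma$.

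\section{The conformally-soliton equation}\label{eqn}

Suppose that $\wh g$ satisfies \eqref{sol}. Hamilton's identity
\cite[\S20]{ham} states that
$\wh\Delta f-\wh g(\wh\nabla f,\wh\nabla f)+2\lambda f$ equals a constant $a$.
We apply \eqref{conf} with $h=f$, so that $\theta=f+(n-2)\mu$, and put
$T=d\mu\odot d(\theta+f)$. The two equations become
\begin{equation}\label{cs}
\begin{aligned}
\mathrm{i)}&\quad \Ric+\nabla d\theta+T=\gamma g,\qquad
 \gamma=\lambda\tau^{-2}-L\mu,\\
\mathrm{ii)}&\quad Lf=(a-2\lambda f)\tau^{-2}.
\end{aligned}
\end{equation}
We also note that
\begin{equation}\label{uc}
\text{if $f$ is constant on a nonempty open set, it is constant on $M$.}
\end{equation}
Indeed, if the constant is $f_0$, then $a=2\lambda f_0$, and $u=f-f_0$ solves
$Lu+2\lambda\tau^{-2}u=0$ on $M$. By unique continuation \cite{Ar}, a solution of
such a linear elliptic equation which vanishes on a nonempty open set vanishes
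identically.

\section{SKR metrics}\label{skr}

Let $\sigma$ be a nonconstant Killing potential of a K\"ahler metric $g$. Where
$v\neq0$, set $\VV=\mathrm{span}\{v,Jv\}$ and $\HH=\VV^\perp$. If at each such
point both $\nabla d\sigma$ and $\Ric$ act on $\HH$ as multiples of the identity,
then $\sigma$ is a \emph{special K\"ahler-Ricci potential} and $g$ is an
\emph{SKR metric}. A \emph{Ricci-Hessian equation} is one of the form
\begin{equation}\label{rh}
\Ric+\alpha\nabla d\sigma=\gamma g,\qquad d\alpha\wedge d\sigma=0.
\end{equation}
Following \cite{M17}, it is called \emph{standard} if $\alpha\,d\alpha\neq0$
wherever $d\sigma\neq0$. Such equations will arise through a change of variable.

\begin{Lemma}\label{change}
Let $d\theta\neq0$ and $T=\chi\,d\theta\otimes d\theta$, with $\chi$ a function
of $\theta$. Then locally there is a function $\sigma$ of $\theta$ with
$d\sigma\neq0$ such that
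\[
\nabla d\theta+T=\alpha\nabla d\sigma,\qquad \alpha=\theta'>0.
\]
Moreover, $\alpha'$ vanishes exactly where $T$ does.
\end{Lemma}

In fact, choose $\sigma$ with $d\sigma/d\theta=\exp\int\chi\,d\theta$. Then
$\nabla d\sigma=\alpha^{-1}(\nabla d\theta+\chi\,d\theta\otimes d\theta)$ and
$\alpha'=-\chi\alpha^2$.

Suppose now that $g$ is K\"ahler and \eqref{rh} holds on an open set where
$\alpha$ and $d\sigma$ are nowhere zero. Then $\nabla d\sigma$ is $J$-invariant,
so $\sigma$ is a Killing potential and $\rho+\alpha\Omega=\gamma\omega$. The
exterior derivative of the last equation is
\begin{equation}\label{drh}
\alpha'\,d\sigma\wedge\Omega=d\gamma\wedge\omega.
\end{equation}

\begin{Proposition}\label{RH}
In this situation $F=\Delta\sigma-\alpha Q$ is a function of $\sigma$, and
\begin{equation}\label{F}
F'+\alpha'Q+2\gamma=0.
\end{equation}
If $\alpha'$ is nowhere zero and one of $Q$, $\gamma$ is a function of $\sigma$,
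then so is the other, and $\sigma$ is a special K\"ahler-Ricci potential. The
eigenvalue of $\nabla d\sigma$ on $\HH$ is then $\phi=\gamma'/\alpha'$.
\end{Proposition}

\begin{proof}
Inserting $2v$ in \eqref{rh} and using \eqref{boch}, we get
$\alpha\,dQ-d\Delta\sigma=2\gamma\,d\sigma$. This says that
$dF=-(\alpha'Q+2\gamma)\,d\sigma$, which is the first claim.

Under the further assumptions, \eqref{F} shows that both $Q$ and $\gamma$ are
functions of $\sigma$. So \eqref{drh} reads $d\sigma\wedge(\Omega-\phi\omega)=0$,
that is, $\Omega=\phi\omega$ on $v^\perp$. Since $\HH$ is $J$-invariant, the tensor
$S=\nabla d\sigma-\phi g$ satisfies $S(x,y)=0$ for $x\in\HH$ and $y\perp v$.
Also $S(x,v)=S(Jx,Jv)=0$, because $Jv\perp v$. Thus $\nabla d\sigma$ acts on $\HH$
as $\phi$, and by \eqref{rh} $\Ric$ acts there as $\gamma-\alpha\phi$.
\end{proof}

\section{Functional dependence}\label{dep}

In this section $g$ is K\"ahler, $\wh g$ satisfies \eqref{sol}, and
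$df\wedge d\tau=0$. The notation is that of \S\ref{eqn}.

\begin{Proposition}\label{dense}
If $T$ vanishes identically, $g$ is a K\"ahler-Ricci soliton. Otherwise $g$
satisfies \eqref{rh} on an open dense set $U$, with $\gamma$ as in \eqref{cs} and
$d\sigma$ nowhere zero. On $U$, each of $f$, $\mu$, $\theta$ is a function of
$\sigma$, and $\alpha=\theta'$ is positive, while $\alpha'$ is not identically
zero.
\end{Proposition}

\begin{proof}
If $T=0$, then (\ref{cs}.i) is \eqref{rh} with $\sigma=\theta$ and $\alpha=1$.
Hence $\theta$ is a Killing potential, and the exterior derivative of
$\rho+\Omega=\gamma\omega$ gives $d\gamma\wedge\omega=0$. So $\gamma$ is constant,
and $g$ is a soliton.

Suppose next that $d\theta=0$ on a nonempty open set $W$. There
$T=-(n-2)\,d\mu\otimes d\mu$ is $J$-invariant by (\ref{cs}.i), so $d\mu=df=0$ on
$W$. By \eqref{uc}, $f$ is constant on $M$, and therefore
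$\nabla d\theta+T=(n-2)\tau^{-1}\nabla d\tau$. Now (\ref{cs}.i) shows that
$J\nabla\tau$ is a Killing field. As it vanishes on $W$, it is zero, and so $T=0$
on $M$.

Consequently, if $T$ is not identically zero, the set where $d\theta\neq0$ is
dense. On it $\mu$ and $f$ are functions of $\theta$, since
$d\mu\wedge d\theta=d\mu\wedge df=0$, and Lemma~\ref{change} turns (\ref{cs}.i)
into \eqref{rh} near each point. Take for $U$ the union of a maximal disjoint
family of such neighborhoods.
\end{proof}

We come to the classification, which is \cite[Theorem 6.2]{M17} with somewhat
more information in (ii) and (iv).

\begin{Theorem}\label{main}
Let $g$ be a K\"ahler metric in dimension $n\geq4$ such that $\wh g=g/\tau^2$ is
a gradient Ricci soliton with potential $f$, and let $df\wedge d\tau=0$. Then at
least one of the following holds.
\begin{enumerate}
\item[(i)] $g$ is a K\"ahler-Ricci soliton.
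\item[(ii)] $g$ satisfies a Ricci-Hessian equation on an open dense set. The
subset where $\alpha\,d\alpha\neq0$ is nonempty, and on it $\sigma$ is a special
K\"ahler-Ricci potential. In particular, $g$ is an SKR metric if the equation is
standard.
\item[(iii)] $n=4$ and $\wh g$ is Einstein.
\item[(iv)] $n=4$ and $\wh g$ is a non-Einstein steady soliton, with scalar
curvature $\wh s=-\wh g(\wh\nabla f,\wh\nabla f)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
If (i) fails, Proposition~\ref{dense} provides a Ricci-Hessian equation on $U$.
If $dQ\wedge d\sigma=0$ wherever $\alpha'\neq0$, then Proposition~\ref{RH} gives
(ii). We may therefore work on a nonempty connected open subset of $U$ on which
$\alpha'$ and $dQ\wedge d\sigma$ are nowhere zero.

Since $\theta'=\alpha$, every function $u$ of $\sigma$ satisfies $Lu=u'F+u''Q$.
Taking $u=f$ in (\ref{cs}.ii), and $u=\mu$ in the expression for $\gamma$, which
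we substitute in \eqref{F}, we find
\begin{equation}\label{key}
\begin{aligned}
f''\,Q+\bigl[f'F-(a-2\lambda f)\tau^{-2}\bigr]&=0,\\
(\alpha'-2\mu'')\,Q+\bigl[F'-2\mu'F+2\lambda\tau^{-2}\bigr]&=0.
\end{aligned}
\end{equation}
Each equation has the form $AQ+B=0$, with $A$ and $B$ functions of $\sigma$.
Applying $d$ and wedging with $d\sigma$ gives $A\,dQ\wedge d\sigma=0$, so $A=B=0$.

The vanishing of the $A$'s means that $f''=0$ and $\alpha'=2\mu''$. On the other
hand, $\alpha'=\theta''=f''+(n-2)\mu''$. As $\alpha'\neq0$, it follows that $n=4$
and $\mu''\neq0$. If the constant $f'$ is zero, then $f$ is constant on $M$ by
\eqref{uc}, which gives (iii).

Let $f'\neq0$. The vanishing of the first $B$ means that
$\tau^2F=(a-2\lambda f)/f'$. The derivative of this relation and the vanishing of
the second $B$ read, respectively,
\[
F'+2\mu'F=-2\lambda\tau^{-2},\qquad F'-2\mu'F=-2\lambda\tau^{-2}.
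\]
Hence $\mu'F=0$, and so $F=0$, because $\mu''\neq0$. Thus $a=2\lambda f$ on an open
set where $df\neq0$, which forces $\lambda=a=0$.

The trace of \eqref{sol} and Hamilton's identity now give
$\wh s=-\wh\Delta f=-\wh g(\wh\nabla f,\wh\nabla f)$ on $M$. If $\wh g$ were
Einstein, $\wh\nabla f$ would thus have constant nonzero length, and then
$\wh\Ric(\wh\nabla f,\cdot)=-\wh\nabla df(\wh\nabla f,\cdot)=0$ would give
$\wh s=0$, a contradiction. This proves (iv).
\end{proof}

The relation $a=0$ is implicit at the end of the proof in \cite{M17}, where (iv)
is ruled out for compact $M$. Complete steady solitons have nonnegative scalar
curvature \cite{Chen,Zhang}, whereas in (iv) $\wh s$ is negative somewhere. So
(iv) cannot occur whenever $\wh g$ is complete. Note also that in (ii), by
\eqref{drh}, $g$ is a K\"ahler-Ricci soliton on any connected open subset of $U$
where $d\alpha=0$.

\section{Quasi-solitons}\label{qua}

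The base of a warped product soliton, with warping function $\ell>0$ and fiber
of dimension $k\geq1$, satisfies
$\Ric+\nabla df-k\ell^{-1}\nabla d\ell=\lambda g$. Such base metrics are the
\emph{quasi-solitons} of \cite{M17}, and this equation is all we use about them.
In terms of $h=f-k\log\ell$ it is
\begin{equation}\label{qs}
\Ric+\nabla dh-k\ell^{-2}d\ell\otimes d\ell=\lambda g.
\end{equation}
A quasi-soliton is \emph{special} if $f$ is locally the composite of $\ell$ with
a function of one variable. (In \cite{M17} the condition is written as
$df\wedge d\ell=0$ and used in this form. In particular, $f$ is constant if
$\ell$ is.) A metric is \emph{quasi-Einstein} \cite{CSW} if
$\Ric+\nabla dh-\kappa\,dh\otimes dh=\lambda g$ for a function $h$ and constants
$\lambda$ and $\kappa>0$.

A special quasi-soliton with constant $\ell$ is Einstein. Apart from this trivial
case, the following is \cite[Theorem 7.2]{M17}. An analogue for quasi-Einstein
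metrics was given in \cite{CSW}.

\begin{Theorem}\label{q1}
Let $g$ be a K\"ahler special quasi-soliton in dimension $n\geq4$. Near each
point of an open dense subset of $\{d\ell\neq0\}$, the metric $g$ satisfies a
standard Ricci-Hessian equation, and is the Riemannian product of a surface and a
K\"ahler-Einstein manifold.
\end{Theorem}

\begin{proof}
On an open set where $dh=0$, the tensor $d\ell\otimes d\ell$ is $J$-invariant by
\eqref{qs}, hence zero. So the points with $dh\neq0$ are dense in
$\{d\ell\neq0\}$. Near such a point, Lemma~\ref{change} with $\theta=h$ and
$T=-k\ell^{-2}d\ell\otimes d\ell$ turns \eqref{qs} into a standard equation
\eqref{rh} with $\gamma=\lambda$. By Proposition~\ref{RH}, $\phi=0$. Therefore
$\nabla v$ and $\nabla(Jv)=J\nabla v$ take values in $\HH^\perp=\VV$, so that $\VV$
is parallel. The local de Rham theorem gives the product, and $\Ric=\lambda g$ on
the factor tangent to $\HH$.
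\end{proof}

Our last result is \cite[Theorem 7.3]{M17}, without the assumption that $g$ be
irreducible.

\begin{Theorem}\label{q2}
Let $\tau>0$ be a nonconstant Killing potential of a K\"ahler metric $g$ in
dimension $n>4$. Suppose that $\wh g=g/\tau^2$ is a special quasi-soliton with
$d\ell\wedge d\tau=0$. Then $g$ satisfies a Ricci-Hessian equation with
$\sigma=\tau$ on the set $M'$ where $d\tau\neq0$. If it is standard, $\wh g$ is
quasi-Einstein.
\end{Theorem}

\begin{proof}
The zero set of the Killing field $J\nabla\tau$ is a union of submanifolds of
codimension at least two \cite{Kob}, so $M'$ is dense and connected. On $M'$ both
$\ell$ and $h$ are functions of $\sigma=\tau$. With $\theta$ as in \eqref{conf},
put
\[
w=\tau^2h',\qquad \alpha=\theta'=(n-2)\tau^{-1}+w\tau^{-2}.
\]
By \eqref{conf}, equation \eqref{qs} for $\wh g$ becomes
\[
\Ric+\alpha\nabla d\tau+\bigl[w'\tau^{-2}-k(\ell'/\ell)^2\bigr]d\tau\otimes d\tau
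=\gamma g,\qquad \gamma=\lambda\tau^{-2}-L\mu.
\]
The bracket vanishes, since all other terms are $J$-invariant. This gives
\eqref{rh} and, as $L\mu=F/\tau-Q/\tau^2$,
\begin{equation}\label{two}
w'=k\tau^2(\ell'/\ell)^2,\qquad Q=\tau^2\gamma+\tau F-\lambda.
\end{equation}

Let the equation be standard. From \eqref{drh} we get
$d\tau\wedge d\gamma\wedge\omega=0$. As $n>4$, $\gamma$ is a function of $\tau$,
and all of Proposition~\ref{RH} applies. We need two relations valid for special
K\"ahler-Ricci potentials (cf.\ \cite{DM}), namely
\begin{equation}\label{skrel}
F=Q'+(n-2)\phi-\alpha Q,\qquad b'=-2b^2\quad\text{for } b=\phi/Q.
\end{equation}
The first holds because $\nabla d\tau$ acts on $\VV$ as $Q'/2$, by \eqref{boch}.
For the same reason $\Omega=\phi\omega+z\,d\tau\wedge\xi$, with
$z=(Q'/2-\phi)/Q$. Since $d\xi=2\Omega$, we have
$0=d\Omega=(\phi'-2z\phi)\,d\tau\wedge\omega$. So $Q\phi'=(Q'-2\phi)\phi$, which is
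the second relation. It shows that locally $2b=p/(p\tau+q)$, for constants $p$, $q$
which are not both zero.

Now differentiate the second equation in \eqref{two}. Using \eqref{F} and
$\gamma'=\alpha'\phi$, we obtain $Q'=\tau^2\alpha'\phi-\tau\alpha'Q+F$. By
\eqref{skrel} this is $(\tau\alpha)'=(\tau^2\alpha'+n-2)\,b$ or, in terms of $w$,
\[
\tau(1-\tau b)\,w'=(1-2\tau b)\,w,\qquad\text{that is,}\qquad
\tau(p\tau+2q)\,w'=2q\,w.
\]
Hence $(p\tau+2q)\,w/\tau$ is locally a constant $C$. If $C=0$, then $w=0$ there.
If $C\neq0$, then $w$ has no zeros there and $w'=\kappa w^2/\tau^2$ with
$\kappa=2q/C$. By \eqref{two}, the latter equation says that
\begin{equation}\label{kap}
k\ell^{-2}d\ell\otimes d\ell=\kappa\,dh\otimes dh.
\end{equation}

As $M'$ is connected, $w$ is either identically zero or nowhere zero on $M'$. In
the first case $h$ is constant, as is $\ell$ by \eqref{two}, and \eqref{kap} holds
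with any $\kappa>0$. In the second, \eqref{kap} holds with a single constant
$\kappa\geq0$ on $M'$, and by continuity on $M$. Here $\kappa>0$, for otherwise
$\ell$ would be constant, and with it $f$ and $h$. In both cases, substituting
\eqref{kap} in equation \eqref{qs} for $\wh g$ shows that $\wh g$ is
quasi-Einstein.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of
elliptic partial differential equations or inequalities of second order},
J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

\bibitem{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{CSW} J. Case, Y.-J. Shu and G. Wei, \emph{Rigidity of quasi-Einstein
metrics}, Differential Geom. Appl. \textbf{29} (2011), 93--100.

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow},
J. Differential Geom. \textbf{82} (2009), 363--382.

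\bibitem{DM} A. Derdzinski and G. Maschler, \emph{Local classification of
conformally-Einstein K\"ahler metrics in higher dimensions}, Proc. London Math.
Soc. \textbf{87} (2003), 779--819.

\bibitem{DP} A. Derdzinski and P. Piccione, \emph{Special Ricci-Hessian equations
on K\"ahler manifolds}, arXiv:2311.01345.

\bibitem{DRT} N. Dung, E. Ribeiro Jr and H. Tran, \emph{Conformally K\"ahler Ricci
shrinkers with isoparametric potential}, arXiv:2612.13147.

\bibitem{ham} R. S. Hamilton, \emph{The formation of singularities in the Ricci
flow}, Surveys in Differential Geometry II, International Press, 1995, 7--136.

\bibitem{Kob} S. Kobayashi, \emph{Fixed points of isometries}, Nagoya Math. J.
\textbf{13} (1958), 63--68.

\bibitem{M08} G. Maschler, \emph{Special K\"ahler-Ricci potentials and Ricci
solitons}, Ann. Global Anal. Geom. \textbf{34} (2008), 367--380.

\bibitem{M17} G. Maschler, \emph{Conformally K\"ahler Ricci solitons and base
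metrics for warped product Ricci solitons}, Pacific J. Math. \textbf{286} (2017),
361--384. Statements and numbering are cited from arXiv:1504.08351.

\bibitem{RT} E. Ribeiro Jr and H. Tran, \emph{Steady conformally K\"ahler Ricci
solitons with isoparametric potential}, arXiv:2610.40994.

\bibitem{Zhang} Z.-H. Zhang, \emph{On the completeness of gradient Ricci
solitons}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2755--2759.

\end{thebibliography}

\end{document}
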